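# Vanishing and existence of D-terms in Generalised Complex Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In type II Minkowski compactifications with BPS space-filling branes, the four-dimensional D-term is the violation of the D-string calibration condition. Menet derived a constraint that it must obey in an $\mathcal N=1$ description, and left open whether any solution has such a D-term. We show that the constraint must be strengthened, and that the D-term potential is then at most $\frac34 m_{3/2}^2M_P^2$. We prove that D-terms vanish on all compact type IIB SU(3)-structure backgrounds obeying the stronger constraint, for any warping, spinor phase and calibrated sources. For O5-planes the original constraint suffices. They also vanish on type IIA O6 orientifolds of twisted tori with left-invariant SU(3) structure, where the last obstruction is the Gelfond–Schneider theorem. Finally we construct two solutions with non-vanishing D-terms and smeared sources. One is compact, and no choice of pure spinors removes its D-term.

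## 1 Introduction

Closed string D-terms are easy to generate off-shell with NSNS and metric fluxes [9–11]. It is much less clear whether they can survive in a ten-dimensional Minkowski vacuum.

Generalised Complex Geometry gives this question a precise form. Supersymmetry is equivalent to three equations on two pure spinors $\Psi_1,\Psi_2$ [2], which calibrate space-filling, string-like and domain-wall branes [3]. The violation of the second equation,
$$\mathcal D=\mathrm d_H(e^{2A-\phi}\,\mathrm{Im}\Psi_1),$$
is the D-term of the RR gauge symmetries [4]. The non-supersymmetric vacua of [5,6] keep the space-filling condition, called gauge BPSness, and have $\mathcal D=0$.

Menet [1] kept gauge BPSness and allowed $\mathcal D\neq0$. He showed that an $\mathcal N=1$ interpretation requires $\mathcal D$ to lie in the neutral eigenbundle $U_0$ defined by $\Psi_1$. He noted that the known solutions with $\mathcal D\ne0$ [7,8] fail this test. For SU(3)-structure backgrounds with parallel O5-planes he reduced the possible D-terms to four components of $H$. He asked whether D-terms can be excluded or realised, there and for other sources.

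We obtain the following results.

1. For any SU(3)×SU(3) structure, $\mathcal D\in U_0$ leaves a negative term in the potential that does not come from the superpotential. Even an $\mathcal N=4$ vacuum can pass this test with $\mathcal D\neq0$. We call a background *admissible* when all such terms vanish, and we bound its D-term by the gravitino mass.
2. Compact admissible type IIB SU(3)-structure solutions have $\mathcal D=0$. Outside the O3/O7 class this follows from $\mathcal D\in U_0$ alone, which settles the O5 problem of [1].
3. Admissible type IIA O6 orientifolds of twisted tori with left-invariant SU(3) structure have $\mathcal D=0$.
4. Admissible solutions with $\mathcal D\neq0$ exist. We give a compact one, which has no orientifold involution, and a non-compact one, which has one. To our knowledge these are the first solutions with D-terms in the class of [1].

Section 2 reduces the equations of motion to the NSNS sector. Sections 3 to 6 establish the four results in order. Two computations are deferred to the appendices.

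## 2 Flux vacua with BPS space-filling sources

### 2.1 Pure spinors and calibrations

We follow the conventions of [1,5]. The metric is $e^{2A}\mathrm ds^2_{1,3}+\mathrm ds^2_{\mathcal M}$, with $\mathcal M$ connected and, unless stated otherwise, compact. We set $\mathrm d_H=\mathrm d+H\wedge$ and
$$\chi=2A-\phi .$$
A dot denotes the pointwise product of forms, $|\omega|^2=\omega\cdot\bar\omega$, and integrals of functions include the volume form.

The fields are taken to be smooth, so the sources may be smeared with any profile. For delta-function sources the pointwise identities below hold away from the sources. The integrated ones then require, as in [1,5], that the sources produce no boundary terms.

The pure spinors have Mukai pairing $\langle\Psi_i,\bar\Psi_i\rangle=-8i\,\mathrm{vol}$, so $|\Psi_i|^2=8$. Their generalised almost complex structures have eigenbundles $U_k$ and $V_l$. We use the following standard facts.

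- The bundles $U_{k,l}=U_k\cap V_l$ are mutually orthogonal, with $\Psi_1\in U_{3,0}$ and $\Psi_2\in U_{0,3}$.
- The Mukai pairing couples $U_{k,l}$ to $U_{-k,-l}$, where it equals the dot product up to a constant phase.
- For any function $h$, we have $\mathrm d_H(h\Psi_1)\in U_2\oplus U_0$ and $\mathrm d_H(h\Psi_2)\in V_2\oplus V_0$.
- By compatibility, $\mathrm d_H$ can be moved pointwise, up to a sign, across a pairing of a multiple of $\Psi_2$ with a multiple of $\Psi_1$ or $\bar\Psi_1$.

Throughout, the sources are calibrated by $\mathrm{Re}\Psi_1$, and gauge BPSness holds:
$$\mathrm d_H(e^{4A-\phi}\mathrm{Re}\Psi_1)=e^{4A}\tilde F. \tag{2.1}$$
Supersymmetry breaking is measured by
$$\mathcal D=\mathrm d_H(e^{\chi}\mathrm{Im}\Psi_1),\qquad \mathcal K=e^{-A}\mathrm d_H(e^{3A-\phi}\Psi_2).$$
We define two complex functions $r,s$ by
$$\langle\mathrm{Re}\Psi_1,\mathcal K\rangle=r\,\mathrm{vol},\qquad\langle\mathrm{Im}\Psi_1,\mathcal K\rangle=s\,\mathrm{vol}.$$
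The constraint of [1] is
$$\mathcal D\in U_0. \tag{2.2}$$

### 2.2 Eliminating the RR sector

The ten-dimensional equations of motion are the stationarity conditions of [5]
$$\mathcal V_{\rm eff}=\mathcal V_{\rm NS}-\frac12\int e^{4A}|\tilde F|^2+\sum_i\tau_i\int_{\Sigma_i}\Big(e^{4A-\phi}\sqrt{\det(g+\mathcal F_i)}-C^{\rm el}\wedge e^{\mathcal F_i}\Big), \tag{2.3}$$
where $\mathrm d_HC^{\rm el}=e^{4A}\tilde F$ and
$$\mathcal V_{\rm NS}=\int e^{2\chi}\Big[-R+\tfrac12|H|^2-4|\mathrm d\phi|^2+8\nabla^2A+20|\mathrm dA|^2\Big].$$

By (2.1) we may take $C^{\rm el}=e^{4A-\phi}\mathrm{Re}\Psi_1$. We keep this relation while varying the NSNS fields and the pure spinors. Each source integral is then non-negative by the calibration bound, and it vanishes on the solution. Its first variation is therefore zero, as observed in [5,12]. Hence
$$\mathcal V=\mathcal V_{\rm NS}-\frac12\int|\mathcal R|^2,\qquad \mathcal R=e^{-2A}\mathrm d_H(e^{4A-\phi}\mathrm{Re}\Psi_1), \tag{2.4}$$
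is stationary under all these variations. A constant shift of $A$ rescales $\mathcal V$, so $\mathcal V=0$ on-shell. For orientifolds we work on the covering space, where the variations need not respect the projection.

With this choice of $C^{\rm el}$, the pure spinor form of the potential derived in [5] reads
$$\mathcal V=\frac12\int\Big(|\mathcal D|^2+|\mathcal K|^2-|r|^2-|s|^2\Big)-4\int e^{2\chi}\Big(|u^1_R|^2+|u^2_R|^2\Big). \tag{2.5}$$
Here $u^i_R=u^i+\bar u^i$, with
$$e^\chi u^1_m=\frac{i\langle\gamma_m\bar\Psi_1,\mathcal D\rangle}{\langle\Psi_1,\bar\Psi_1\rangle}+\frac{\langle\gamma_m\bar\Psi_2,\mathcal K\rangle}{2\langle\Psi_2,\bar\Psi_2\rangle},$$
$$e^\chi u^2_m=\frac{i(-1)^{|\Psi_2|}\langle\Psi_1\gamma_m,\mathcal D\rangle}{\langle\Psi_1,\bar\Psi_1\rangle}+\frac{(-1)^{|\Psi_1|}\langle\bar\Psi_2\gamma_m,\mathcal K\rangle}{2\langle\Psi_2,\bar\Psi_2\rangle}.$$

## 3 4D structure and a sum rule for D-terms

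### 3.1 The sum rule

Assume (2.2), so that $\mathcal D$ drops out of $u^{1,2}$. Split $\mathcal K=\mathcal K_2+\mathcal K_0$ along $V_2\oplus V_0$, and write
$$\mathcal K_2=a^1_m\gamma^m\Psi_2+a^2_m\Psi_2\gamma^m .$$
The $a^i$ are null vectors whose conjugates annihilate $\Psi_2$ from the left and from the right respectively. The Clifford algebra gives $|\mathcal K_2|^2=16(|a^1|^2+|a^2|^2)$, and $e^\chi u^i=a^i$ up to a phase. Since $a^i$ is null, $e^{2\chi}|u^i_R|^2=2|a^i|^2$. Therefore
$$\tfrac12|\mathcal K_2|^2=4e^{2\chi}\big(|u_R^1|^2+|u_R^2|^2\big). \tag{3.1}$$

It is stated in [1] that (2.2) forces $u_R^i=0$. This needs a correction. A local phase rotation of $\Psi_2$ preserves (2.1) and (2.2), but changes $\mathcal K_2$. What (2.2) does imply is that the two sides of (3.1) cancel in (2.5). On-shell this leaves
$$\int\big(|\mathcal D|^2+|\mathcal K_0|^2\big)=\int\big(|r|^2+|s|^2\big). \tag{3.2}$$

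The component of $\mathcal K_0$ along $\Psi_1,\bar\Psi_1$ has squared norm $\frac14(|r|^2+|s|^2)$. Compatibility gives $\langle\Psi_2,\mathcal D\rangle=\pm s\,\mathrm{vol}$, so the component of $\mathcal D$ along $\Psi_2,\bar\Psi_2$ has squared norm $\frac14|s|^2$. Let $\mathcal K'\in U_{1,0}\oplus U_{-1,0}$ and $\mathcal D'\in U_{0,1}\oplus U_{0,-1}$ be the remaining components. Then
$$0=\mathcal V=\int\Big(\tfrac12|\mathcal D'|^2+\tfrac12|\mathcal K'|^2-\tfrac38|r|^2-\tfrac14|s|^2\Big). \tag{3.3}$$

### 3.2 A stronger constraint

The superpotential and conformal Kähler potential densities are [1,4]
$$W=\pm\pi\big\langle e^{3A-\phi}\Psi_2,\;F+i\,\mathrm d_H(e^{-\phi}\mathrm{Re}\Psi_1)\big\rangle,\qquad N=4\pi e^{2A-2\phi}\mathrm{vol}.$$
Gauge BPSness makes the $V_{-3}$ components of $F$ and $i\,\mathrm d_H(e^{-\phi}\mathrm{Re}\Psi_1)$ equal [1]. Moving $\mathrm d_H$ across the pairing gives
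$$W=\pm2\pi i\,e^{A-\phi}\,r\,\mathrm{vol}. \tag{3.4}$$

So $r$ is the superpotential, while the last term of (3.3) is negative and unrelated to it. Such a term has no place in an $\mathcal N=1$ potential, by the criterion that [1] applies to $u_R^i$. We therefore call a background **admissible** if
$$\mathcal D\in U_{0,1}\oplus U_{0,-1},\qquad \mathcal K\in V_0. \tag{3.5}$$
This is equivalent to (2.2), together with $u^i_R=0$ as used in [1], and the new condition $s=0$.

The new condition does not follow from the others. Consider the $\mathcal N=4$ vacuum on $T^6/\mathbb Z_2$ with O3-planes and D3-branes. It has constant dilaton and $g=e^{-2A}\hat g$ with $\hat g$ flat. Let $j_1,j_2,j_3$ be the Kähler forms of the $T^4$ transverse to the coordinates $x^5,x^6$. For an even periodic function $\vartheta(x^5)$, set
$$\hat J=\mathrm dx^5\wedge\mathrm dx^6+\cos\vartheta\,j_1+\sin\vartheta\,j_2,$$
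$$\hat\Omega=(\mathrm dx^5+i\,\mathrm dx^6)\wedge(\cos\vartheta\,j_2-\sin\vartheta\,j_1+ij_3).$$
Take $\Psi_1=\exp(ie^{-2A}\hat J)$ and $\Psi_2=e^{-3A}\hat\Omega$.

Since $\mathrm d\hat J^2=0$, equation (2.1) holds for every $\vartheta$. The form $\mathcal D=e^{-\phi}\mathrm d\hat J$ is primitive, so it lies in $U_0$. The form $\mathrm d\hat\Omega$ is of type $(2,2)$, so $u_R^i=0$. For non-constant $\vartheta$, this supersymmetric vacuum thus meets all the conditions of [1] with $\mathcal D\ne0$. Its D-term is an artefact of the choice of spinors. Condition (3.5) rejects it, because $s\propto\vartheta'$.

### 3.3 A bound on D-terms

The four-dimensional potential is $2\pi\mathcal V_{\rm eff}$, so its D-term part is $V_D=\pi\int|\mathcal D|^2$. For an admissible solution, (3.3) and (3.4) give
$$V_D\le\frac34\int_{\mathcal M}\frac{|W|^2}{N}. \tag{3.6}$$
Here $\int N=M_P^2$, and $|W|/N$ is the local gravitino mass. Let $m_{3/2}^2$ be the average of its square with weight $N$. This is the usual gravitino mass when $W/N$ is constant. Then *every admissible SU(3)×SU(3) solution satisfies*
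$$V_D\le\tfrac34\,m_{3/2}^2M_P^2 . \tag{3.7}$$

D-terms can thus supply at most a quarter of the positive energy $3m_{3/2}^2M_P^2$ that a Minkowski vacuum needs. The no-scale model of Dall'Agata and Zwirner [13] has $V_D=m_{3/2}^2M_P^2$. It cannot arise from an RR gauging on an admissible background with constant $W/N$.

## 4 D-terms in type IIB SU(3)-backgrounds

We now take
$$\Psi_1=e^{i\theta}e^{iJ},\qquad\Psi_2=e^{-i\theta}\Omega,$$
with $\theta$ an arbitrary function. We make no ansatz for the metric or the sources, and for now impose only (2.2).

### 4.1 Solving the constraint

Put $\psi=\chi+i\theta$ and $e^\psi=q+ip$. Decompose $H+i\,\mathrm dJ=H_0+iW_3+\nu\wedge J$, with $H_0$ and $W_3$ real and primitive. Expanding degree by degree,
$$\mathrm d_H(e^\psi e^{iJ})=e^\psi\Big[(\mathrm d\psi-i\nu)\wedge e^{iJ}+i\nu\wedge\big(1+\tfrac12J^2\big)+H_0+iW_3\Big]. \tag{4.1}$$
For one-forms $\xi,\xi'$ we have
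$$(\xi\wedge J)\cdot(\xi'\wedge J)=2\,\xi\cdot\xi',\qquad(\xi\wedge\tfrac12J^2)\cdot(\xi'\wedge\tfrac12J^2)=\xi\cdot\xi'.$$
The bundle $U_2$ consists of the forms $\xi\wedge e^{iJ}$. The first term of (4.1) belongs to it, and the others are orthogonal to it. Hence (2.2) means $i\nu=\mathrm d\psi$, that is
$$H=H_0+\mathrm d\theta\wedge J,\qquad \mathrm dJ=W_3-\mathrm d\chi\wedge J. \tag{4.2}$$

The imaginary part of (4.1) is then
$$\mathcal D=\mathrm dp\wedge(1+\tfrac12J^2)+\mathcal D_3,\qquad \mathcal D_3=pH_0+qW_3, \tag{4.3}$$
so $|\mathcal D|^2=2|\mathrm dp|^2+|\mathcal D_3|^2$. The real part gives the three- and five-form components of $\mathcal R$:
$$\mathcal R_3=qH_0-pW_3-2p\,\mathrm dA\wedge J,\qquad\mathcal R_5=(\mathrm dq-2q\,\mathrm dA)\wedge\tfrac12J^2. \tag{4.4}$$
We will also use
$$e^{2\chi}\mathrm d\theta=q\,\mathrm dp-p\,\mathrm dq,\qquad e^{2\chi}\mathrm d\chi=p\,\mathrm dp+q\,\mathrm dq,\qquad \mathrm dq=q\,\mathrm d\chi-p\,\mathrm d\theta .$$

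### 4.2 Equations of motion

We need two variations of (2.4), each with an arbitrary function $h$.

The first is $\delta B=hJ$. It gives $\delta H=hW_3+\xi\wedge J$ with $\xi=\mathrm dh-h\,\mathrm d\chi$, and $\delta\mathcal R=\delta H\wedge(q-pJ)$. Thus
$$\begin{aligned}\delta\mathcal V&=\int h\big[e^{2\chi}H_0-q(qH_0-pW_3)\big]\cdot W_3+\xi\cdot\big[2e^{2\chi}\mathrm d\theta+4pq\,\mathrm dA+2p(\mathrm dq-2q\,\mathrm dA)\big]\\&=\int hp\,\mathcal D_3\cdot W_3+2q\,\mathrm dp\cdot\xi .\end{aligned}$$
The corresponding equation is
$$p\,\mathcal D_3\cdot W_3=2\nabla\cdot(q\nabla p)+2q\,\mathrm dp\cdot\mathrm d\chi. \tag{4.5}$$

The second varies the dilaton at fixed ten-dimensional Einstein metric and fixed $\theta$:
$$\delta\phi=-2h,\qquad\delta A=-\tfrac12h,\qquad\delta g=-hg,\qquad\delta J=-hJ.$$
The NSNS part changes by
$$\begin{aligned}\delta\mathcal V_{\rm NS}&=\int e^{2\chi}\big[h|H|^2-9\nabla^2h+(16\,\mathrm d\phi-36\,\mathrm dA)\cdot\mathrm dh\big]\\&=\int e^{2\chi}\big[h|H|^2-2\,\mathrm d\phi\cdot\mathrm dh\big].\end{aligned}$$
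In the second term of (2.4), $e^{2A}p$ and $e^{2A}q$ are invariant. The squared norm of a $k$-form, weighted by $e^{-4A}\mathrm{vol}$, acquires a factor $1+(k-1)h$. It follows that
$$\delta\,\frac12\int|\mathcal R|^2=\int\mathcal R_3\cdot(hqH+p\,\mathrm dh\wedge J)+\mathcal R_5\cdot(q\,\mathrm dh\wedge J^2-hp\,H\wedge J).$$
Inserting (4.2) and (4.4), we find
$$\delta\mathcal V=\int h\big[p\,\mathcal D_3\cdot H_0+2q\,\mathrm dp\cdot\mathrm d\theta\big]+2p\,\mathrm dp\cdot\mathrm dh .$$
The corresponding equation is
$$p\,\mathcal D_3\cdot H_0=2\nabla\cdot(p\nabla p)-2q\,\mathrm dp\cdot\mathrm d\theta. \tag{4.6}$$

Adding $q$ times (4.5) to $p$ times (4.6) gives
$$\begin{aligned}p|\mathcal D_3|^2&=2p\nabla\cdot(p\nabla p)+2q\nabla\cdot(q\nabla p)+2q\,\mathrm dp\cdot\mathrm dq\\&=2\nabla\cdot(e^{2\chi}\nabla p)-2p|\mathrm dp|^2 .\end{aligned}$$
By (4.3), this is the pointwise identity
$$\boxed{\;\nabla^m\big(e^{4A-2\phi}\nabla_mp\big)=\tfrac12\,p\,|\mathcal D|^2,\qquad p=e^{2A-\phi}\sin\theta .\;} \tag{4.7}$$

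### 4.3 Vanishing of the D-terms

Multiply (4.7) by $p$ and integrate:
$$\int\Big(e^{2\chi}|\mathrm dp|^2+\tfrac12p^2|\mathcal D|^2\Big)=0 .$$
So $p$ is constant, and either $\mathcal D=0$ or $\sin\theta$ vanishes identically.

The second case is the O3/O7 class. There $\mathrm{Re}\Psi_1=\pm(1-\frac12J^2)$, and $\mathcal K$ contains only a four-form and a six-form. The six-form lies in $V_0$ and has norm $|r|$. Hence $|\mathcal K_0|\geq|r|$, and (3.2) gives $\int|\mathcal D|^2\le\int|s|^2$. We conclude:

*A compact type IIB SU(3)-structure solution with calibrated sources, gauge BPSness and $\mathcal D\in U_0$ has $\mathcal D=0$, unless $\sin\theta\equiv0$ and $s\not\equiv0$. In particular, no admissible solution of this type has a D-term.*

The example of Section 3.2 falls under the exception.

For O5-planes $\theta=-\pi/2$, and (4.7) becomes $\nabla\cdot(e^{2\chi}\nabla\chi)=\frac12e^{2\chi}|H|^2$. In this special case it is the familiar combination of the dilaton and external Einstein equations, of the kind used in [14]. The $|H|^2$ term is absent from the corresponding equation in [1]. It forces the four components of $H$ left there to vanish.

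## 5 D-terms on type IIA twisted tori

Let $\mathcal M=\Gamma\backslash G$, with $G$ a simply connected Lie group and $\Gamma$ a cocompact lattice. Take $A,\phi$ constant, and $H$, $\Psi_1=\Omega$, $\Psi_2=e^{iJ}$ left-invariant. The O6 involution is an automorphism $\sigma$ preserving $\Gamma$, with
$$\sigma^*J=-J,\qquad\sigma^*\Omega=\bar\Omega,\qquad\sigma^*H=-H.$$
We suppose that the solution is admissible with $\mathcal D\neq0$, and derive a contradiction.

Choose an invariant coframe $z^a=e^a+if^a$, with $e^a$ even and $f^a$ odd under $\sigma$, such that
$$J=\sum_aJ_a,\qquad J_a=e^a\wedge f^a,\qquad\Omega=z^1\wedge z^2\wedge z^3.$$
Then $\mathrm{Re}\,\Omega=\sum\rho_I$ and $\mathrm{Im}\,\Omega=\sum\hat\rho_I$, where for $I=0,\dots,3$
$$\rho_I=(e^{123},\,-e^1f^{23},\,-e^2f^{31},\,-e^3f^{12}),\qquad\hat\rho_I=(-f^{123},\,f^1e^{23},\,f^2e^{31},\,f^3e^{12}).$$
From here on $\mathrm{vol}=J^3/6$ and $\alpha\wedge*\alpha=|\alpha|^2\mathrm{vol}$, so $*\rho_I=\hat\rho_I$. Invariant five-forms are closed, by Stokes' theorem.

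### 5.1 Equations of motion

By admissibility, $H\wedge\mathrm{Im}\,\Omega=\mathrm dJ\wedge\mathrm{Im}\,\Omega=0$. Also $H$ and $\mathrm dJ$ are primitive, by (4.1) applied to $\Psi_2$. We drop from (2.5) the squares of quantities that vanish on the solution. This leaves $\frac12e^{2\chi}\mathrm{Vol}(\mathcal M)\,v$, where
$$v=|\mathrm d\,\mathrm{Im}\,\Omega|^2+Q(H)+Q(\mathrm dJ),\qquad Q(\alpha)=|\alpha|^2-(\alpha\cdot\mathrm{Im}\,\Omega)^2. \tag{5.1}$$
Thus $v=0$, and $v$ is stationary under invariant variations.

Under $g\to\lambda g$, the term $Q(H)$ scales as $\lambda^{-3}$ and the other two as $\lambda^{-1}$. Hence $Q(H)=0$ and $Q(\mathrm dJ)=-|\mathrm d\,\mathrm{Im}\,\Omega|^2<0$. The variation $\delta B=J$ shows that $H$ is $Q$-orthogonal to $\mathrm dJ$. Since $Q$ has Lorentzian signature, $H=0$.

A primitive odd three-form consists of a multiple of $\mathrm{Im}\,\Omega$ and a real symmetric $3\times3$ matrix. An SO(3) rotation of the coframe diagonalises this matrix, so we may write
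$$\mathrm dJ=\sum_I\alpha_I\hat\rho_I .$$
Let $S_k$ be the elementary symmetric polynomials of the $\alpha_I$. Then $Q(\mathrm dJ)=-2S_2$, and we choose the unit of length so that $S_2=1$.

The form $\mathrm d\,\mathrm{Im}\,\Omega$ is odd, of type $(2,2)$, and has squared norm 2. Therefore
$$\mathrm d\,\mathrm{Im}\,\Omega=\beta\wedge J,\qquad\beta=\sum_ab_a\beta_a,\qquad\sum_ab_a^2=1, \tag{5.2}$$
where $\beta_3=e^{12}+f^{12}$ and cyclically. In Appendix A we show that varying the SU(3) structure gives, for some one-form $\zeta$,
$$\mathrm d\beta=\sum_I\delta_I\rho_I+J\wedge\zeta,\qquad\delta_I=1-\alpha_I(S_1-\alpha_I), \tag{5.3}$$
$$\mathrm d\Phi=\tfrac12(J^2+\beta^2)+\mathrm{Im}\,\Omega\wedge\zeta,\qquad\Phi=\sum_I(S_1-\alpha_I)\rho_I. \tag{5.4}$$

The O6-plane through the identity is a closed submanifold on which $f^a=0$. Integrating (5.3) over it gives
$$\delta_0=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1=0 .$$
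Next, $\mathrm d\beta\wedge\mathrm dJ=0$, which in four dimensions is the gauge invariance of the superpotential [10,11]. It gives $\sum\alpha_I\delta_I=3S_3=0$. Since $S_3=\alpha_0\delta_0+\alpha_1\alpha_2\alpha_3$, two of $\alpha_1,\alpha_2,\alpha_3$ vanish. After relabelling,
$$\alpha_1=\alpha_2=0,\qquad\alpha_0\alpha_3=1.$$
Finally, $\mathrm d(\beta\wedge J)=0$ fixes $\zeta=\frac12\sum_ab_a(\alpha_a-\alpha_0)f^a$.

### 5.2 The lattice obstruction

Let $E=\mathrm{span}(e^1,f^1,e^2,f^2)$, and write
$$x=e^3,\quad y=f^3,\quad j=J_1+J_2,\quad\omega_1+i\omega_2=z^1\wedge z^2,\quad\varpi=\alpha_3e^{12}-\alpha_0f^{12}.$$
Appendix B solves the equations above. It finds $\beta=\pm\beta_3$, $\mathrm dx=\mathrm dy=0$ and, for a real number $\mu$,
$$\begin{aligned}\mathrm dj&=y\wedge\varpi,&\mathrm d\varpi&=-y\wedge(j+\mu\omega_2),\\ \mathrm d\omega_2&=-y\wedge\beta,&\mathrm d\beta&=y\wedge(\mu j-\omega_2).\end{aligned} \tag{5.5}$$

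Let $L_x,L_y$ denote the action on $\Lambda^\bullet E$ of the generators dual to $x,y$. On $P=\mathrm{span}(j,\omega_2,\varpi,\beta)$, the map $L_x$ vanishes, and $L_y$ has eigenvalues
$$\pm\lambda,\quad\pm i\lambda,\qquad\lambda=(1+\mu^2)^{1/4}.$$

The map $L_y$ reverses $\sigma$-parity, so it is traceless on $E$ and skew for the wedge pairing on $\Lambda^2E$. It therefore preserves the orthogonal complement of $P$. That complement contains only odd forms, so $L_y$ annihilates it. The eigenvalues of $L_y$ on $E$ are thus $\frac\lambda2(\pm1\pm i)$.

The generator dual to $y$ acts as a derivation of the ideal $\mathfrak n=\ker x\cap\ker y$. No sum of two of its eigenvalues is an eigenvalue, so $\mathfrak n$ is abelian. Hence $G$ is solvable, and $\mathfrak n$ lies in its nilradical.

By the theorems of Mostow and Malcev [16], $\Gamma$ meets the nilradical in a lattice, which defines a rational structure preserved by $\mathrm{Ad}(\Gamma)$. All eigenvalues of $\mathrm{Ad}(\Gamma)$ on $\mathfrak n$, and hence on $P$, are therefore algebraic.

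Since $\mathcal M$ is compact, the closed nowhere vanishing form $y$ has a period $\ell\neq0$. The corresponding element of $\Gamma$ acts on $P$ as $e^{\pm\ell L_y}$. So $e^{\ell\lambda}$ and $e^{i\ell\lambda}$ are both algebraic. The Gelfond–Schneider theorem [17] states that $e^t$ and $e^{at}$ cannot both be algebraic if $t\ne0$ and $a$ is algebraic and not rational. Taking $a=i$ gives the contradiction.

*Every admissible O6 orientifold of a twisted torus with left-invariant SU(3) structure has $\mathcal D=0$.*

## 6 Two examples with non-vanishing D-terms

We keep the notation of Section 5, without assuming an involution. Take $A=H=0$ and $\phi$ constant. Gauge BPSness leaves only $F_2$, which equals $e^{-\phi}\mathsf F$ up to a conventional sign, with $\mathsf F=*\,\mathrm d\,\mathrm{Re}\,\Omega$.

Smear sources of negative tension density $-e^{-\phi}T_I$ along the calibrated planes $\rho_I$. Let $\Pi^I$ project onto their transverse directions. Varying (2.3) gives
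$$\mathrm d\mathsf F=\sum_IT_I\hat\rho_I,\qquad|\mathsf F|^2=\sum_IT_I=-2R,\qquad R_{mn}=\tfrac12\mathsf F_{mk}\mathsf F_n{}^k-\tfrac12\sum_IT_I\Pi^I_{mn}. \tag{6.1}$$
The $B$-field equation is trivial, and $*\mathsf F$ is closed by construction. Both examples have $T_0=T_3=1$ and $T_1=T_2=0$. In the ordered basis $(e^1,f^1,e^2,f^2,x,y)$ this means
$$\sum T_I\hat\rho_I=y\wedge\omega_1,\qquad\sum T_I\Pi^I=\mathrm{diag}(1,1,1,1,0,2).$$

### 6.1 A compact solution

Consider the structure equations $\mathrm de^1=\mathrm df^1=\mathrm dy=0$ and
$$\mathrm de^2=\tfrac12y\wedge(e^1-f^1),\qquad\mathrm df^2=-\tfrac12y\wedge(e^1+f^1),\qquad\mathrm dx=\tfrac12(\omega_1-\omega_2). \tag{6.2}$$
They imply $\mathrm d\omega_1=\mathrm d\omega_2=-y\wedge J_1$, so $\mathrm d^2=0$. The algebra is nilpotent with rational structure constants, so it defines a compact nilmanifold [16]. The forms $\hat\rho_0$ and $\hat\rho_3$ are closed and rational, so the sources wrap compact cycles.

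From (6.2) we find
$$\mathrm dJ_2=\tfrac12y\wedge(\omega_1+\omega_2),\qquad\mathrm dJ_3=\tfrac12y\wedge(\omega_1-\omega_2),\qquad\mathrm dJ=y\wedge\omega_1,$$
$$\mathrm d\,\mathrm{Re}\,\Omega=J_1\wedge(J_2+J_3),\qquad\mathrm d\,\mathrm{Im}\,\Omega=J_1\wedge(J_3-J_2).$$
The last form is non-zero, of type $(2,2)$, and annihilated by $J\wedge$. Moreover $\mathrm dJ$ is primitive. The background is therefore admissible, with $\mathcal D\ne0$.

The flux is $\mathsf F=J_2+J_3$, so $\mathrm d\mathsf F=y\wedge\omega_1$ and $|\mathsf F|^2=2$. For a nilpotent algebra with orthonormal coframe $E^m$,
$$R_{mn}=\tfrac12\,\mathrm dE^m\cdot\mathrm dE^n-\tfrac12\sum_k\iota_m\mathrm dE^k\cdot\iota_n\mathrm dE^k .$$
Here this gives
$$R_{mn}=\tfrac12\mathrm{diag}(0,0,\tfrac12,\tfrac12,1,0)-\tfrac12\mathrm{diag}(1,1,\tfrac12,\tfrac12,0,1)=\tfrac12\mathrm{diag}(-1,-1,0,0,1,-1).$$
This equals $\frac12\mathrm{diag}(0,0,1,1,1,1)-\frac12\mathrm{diag}(1,1,1,1,0,2)$, and $R=-1$. All of (6.1) holds.

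We now show that this D-term is not an artefact. Let $\Psi_1'$ belong to any SU(3)×SU(3) structure for the same metric, not necessarily invariant, that calibrates both families of sources. Calibration is equivalent to a $\kappa$-symmetry projection [3]. The two projections together fix the chirality of both internal spinors along $E$. Hence $\Psi'_1=z^3\wedge(a'+ia)$, where $a',a$ are orthogonal forms of squared norm 2 in the real span of $\omega_1,\omega_2,j,1-J_1J_2$. The calibration fixes $a'=\omega_1$, so
$$\mathrm{Im}\Psi_1'=y\wedge\omega_1+x\wedge\big[n_1\omega_2+n_2j+n_3(1-J_1J_2)\big],$$
for functions $n_i$ with $\sum n_i^2=1$.

Suppose that this form is closed. The two-form part of its derivative gives $n_3=0$, since $x\wedge\mathrm dx\neq0$. The $J_1J_2$ component gives $n_1=0$. Then $n_2=\pm1$, but $\mathrm d(x\wedge j)=-x\wedge\mathrm dJ_2\neq0$, a contradiction.

*The background (6.2) is a compact admissible solution, and its D-term is non-zero for every choice of pure spinors that calibrates its sources.*

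### 6.2 An orientifold-invariant solution

Now take $\mathrm dx=\mathrm dy=0$ and
$$\mathrm d(e^1+ie^2)=-\tfrac{1+i}2\,y\wedge(f^1+if^2),\qquad\mathrm d(f^1+if^2)=-\tfrac{1+i}2\,y\wedge(e^1+ie^2). \tag{6.3}$$
This algebra belongs to the family on which supersymmetric solutions were found in [15]. It is invariant under the reflections in both source planes, and it realises (5.5) with $\varpi=\omega_1$, $\beta=\beta_3$ and $\mu=0$. Thus
$$\mathrm dJ=y\wedge\omega_1,\qquad\mathrm d\,\mathrm{Im}\,\Omega=\beta_3\wedge J,\qquad\mathsf F=j,\qquad\mathrm d\mathsf F=y\wedge\omega_1 .$$

The map $L_y$ is normal, and its symmetric part has eigenvalues $\pm\frac12$, each twice. So $R_{mn}=\mathrm{diag}(0,0,0,0,0,-1)$, and (6.1) holds. This is an admissible O6 solution with $\mathcal D\neq0$ on the group $G$, which by Section 5.2 has no lattice. The local equations alone therefore cannot give the result of Section 5.

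Both examples have $|\mathcal D|^2=2e^{2\chi}$ and $|r|^2=4e^{2\chi}$. They realise $V_D=\frac12m_{3/2}^2M_P^2$, within the bound (3.7).

## 7 Conclusion

The constraint $\mathcal D\in U_0$ of [1] admits spurious D-terms, which the condition $s=0$ is needed to exclude. With this condition, D-terms obey (3.7) for every SU(3)×SU(3) structure. They vanish for all compact type IIB SU(3) structures, and for left-invariant SU(3) structures on O6 orientifolds of twisted tori. The nilmanifold of Section 6.1 shows that no vanishing theorem holds for the whole class of [1].

We do not claim that this nilmanifold is a string vacuum. Its negative-tension sources are smeared, and by Section 5 it has no O6 involution of the kind considered there. A compact orientifold with an admissible D-term remains to be found. It would have to be a type IIA SU(3)-structure background outside the class of Section 5, or have a more general SU(3)×SU(3) structure. We also leave open the optimal constant in (3.7), which lies between $\frac12$ and $\frac34$.

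## A Varying the SU(3) structure

Let $X\in\mathfrak{gl}(6,\mathbb R)$ act on forms as a derivation. Changing the coframe by $X$ is equivalent to keeping it fixed and setting $\delta\mathrm d=[\mathrm d,X]$. Put $D=\beta\wedge J$ and $\Theta=\mathrm dJ-S_1\mathrm{Im}\,\Omega$, so that $*D=-\beta$ and $*\Theta=\Phi$. Then
$$\tfrac12\delta v=D\cdot\big(\mathrm d(X\,\mathrm{Im}\,\Omega)-XD\big)+\Theta\cdot\big(\mathrm d(XJ)-X\mathrm dJ\big).$$
After integrating by parts, $\delta v=0$ becomes
$$X\,\mathrm{Im}\,\Omega\wedge\mathrm d\beta+XJ\wedge\mathrm d\Phi=-(D\cdot XD+\Theta\cdot X\mathrm dJ)\,\mathrm{vol}. \tag{A.1}$$
In addition, (5.2) gives
$$\mathrm{Im}\,\Omega\wedge\mathrm d\beta=\beta^2\wedge J=-2\,\mathrm{vol}. \tag{A.2}$$

These are linear equations for $\mathrm d\beta$ and $\mathrm d\Phi$. We first check that (5.3) and (5.4) solve them when $\zeta=0$. Equation (A.2) holds because $\sum\delta_I=2$. For (A.1) there are three types of $X$.

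- **Antisymmetric $X$.** Here $XJ$ has type $(2,0)+(0,2)$, and $X\,\mathrm{Im}\,\Omega$ lies in $\mathbb R\,\mathrm{Re}\,\Omega\oplus J\wedge\Lambda^1$. So the left side vanishes. The right side is $-S_1(X\,\mathrm{Im}\,\Omega)\cdot\mathrm dJ\,\mathrm{vol}=0$.

- **Symmetric complex-linear $X$**, given by a hermitian matrix $h$. Use a unitary frame in which $\beta=J_1-J_2$. Then $D\cdot XD=2\,\mathrm{tr}\,h+2h_{33}$. The traceless part of $h$ maps primitive three-forms into $J\wedge\Lambda^1$, so $\Theta\cdot X\mathrm dJ=-2\,\mathrm{tr}\,h$. The left side is $(-2\,\mathrm{tr}\,h+2h_{11}+2h_{22})\mathrm{vol}$. Both sides equal $-2h_{33}\mathrm{vol}$.

- **Symmetric antilinear $X$.** Here $XJ=0$ and $D\cdot XD=0$. The remaining equation is invariant under $\sigma$ and under sign changes of pairs of the $z^a$. It therefore suffices to take $X$ diagonal, so that $X\hat\rho_I=\epsilon_I\hat\rho_I$ with $\sum\epsilon_I=0$. Both sides equal $\sum_I\epsilon_I\alpha_I(S_1-\alpha_I)\,\mathrm{vol}$.

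Now let $(Y_3,Y_4)$ be the difference of two solutions. The antilinear $X$, the phase rotation of $\Omega$ and (A.2) together remove the primitive part of $Y_3$. So $Y_3=J\wedge\zeta$. The pair $(J\wedge\zeta,\mathrm{Im}\,\Omega\wedge\zeta)$ solves the homogeneous equations, because $J\wedge\mathrm{Im}\,\Omega=0$. Since $XJ$ ranges over all two-forms, $Y_4=\mathrm{Im}\,\Omega\wedge\zeta$. This proves (5.3) and (5.4).

## B Solving the structure equations

A rotation of $(z^1,z^2)$ sets $b_2=0$. Write $\beta=b\beta_3+c\beta_1$, so that $\zeta=\mu y-\frac12c\alpha_0f^1$ with $\mu=\frac12b(\alpha_3-\alpha_0)$. The equations of Section 5.1 become
$$\mathrm dJ=y\wedge\varpi, \tag{B.1}$$
$$\mathrm d(y\wedge\omega_1+x\wedge\omega_2)=\beta\wedge J, \tag{B.2}$$
$$\mathrm d\beta=-y\wedge\omega_2+J\wedge\zeta, \tag{B.3}$$
$$\mathrm d(x\wedge\varpi-S_1\,y\wedge\omega_2)=\tfrac12(J^2+\beta^2)+\mathrm{Im}\,\Omega\wedge\zeta. \tag{B.4}$$

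The general differential commuting with $\sigma$ is
$$\mathrm d|_{\Lambda^\bullet E}=\mathrm d_E+x\wedge L_x+y\wedge L_y+x\wedge y\wedge\iota_\kappa,$$
$$\mathrm dx=k+x\wedge\xi_1+y\wedge\xi_2,\qquad\mathrm dy=m+x\wedge\xi_3+y\wedge\xi_4+w\,x\wedge y.$$
Here $k,\xi_1,\xi_4\in\Lambda^\bullet E$ are even, and $m,\xi_2,\xi_3\in\Lambda^\bullet E$ are odd. The map $L_x$ preserves parity and $L_y$ reverses it.

Differentiating (B.1) gives
$$\xi_3=0,\qquad\mathrm d_E\varpi=\xi_4\wedge\varpi,\qquad L_x\varpi=-w\varpi.$$
Unimodularity requires $\mathrm{tr}_EL_x+w=0$. Hence $w=0$, and $L_x$ annihilates $e^{12}$ and $f^{12}$.

**The vanishing of $c$.** We name six coefficients:

- $a_1,a_4$ are those of $e^1$ in $\xi_1,\xi_4$, and $a_2$ is that of $f^1$ in $\xi_2$;
- $l_+,l_-$ are those of $e^1f^{12}$ in $\mathrm d_Ee^{12}$ and $-\mathrm d_Ef^{12}$;
- $l$ is that of $e^{12}f^1$ in $\mathrm d_E\omega_2$.

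They obey the following relations.

| Equation | Component | Relation |
|---|---|---|
| (B.2) | $x\,e^{12}f^1$ | $a_1+l=-c$ |
| (B.4) | $x\,e^1f^{12}$ | $a_4-a_1=c/2$ |
| (B.4) | $y\,e^{12}f^1$ | $\alpha_3a_2+S_1(a_4+l)=-c\alpha_0/2$ |
| (B.3) | $x\,f^{12}$ | $c\,l_+=0$ |
| $\mathrm d_E\varpi=\xi_4\wedge\varpi$ | $e^1f^{12}$ | $\alpha_3l_++\alpha_0l_-=-\alpha_0a_4$ |
| (B.2) | $y\,e^1f^{12}$ | $a_2+a_4+l_++l_-=c$ |

The first three give $a_2=c/2$. If $c\neq0$, the last three give $a_2=c$. Hence $c=0$ and $\beta=\pm\beta_3$.

**The remaining components.** With $c=0$, the four equations give in turn:

- from (B.3), $\kappa=0$, $\mathrm d_E\beta=0$ and $L_y\beta=\mu j-\omega_2$;
- from (B.1), $\xi_1+\xi_4=0$, $\mathrm d_Ej=0$, $L_xj=m$ and $L_yj=\varpi-k$;
- from (B.4), $\xi_1=\xi_4$, so both vanish, and $L_y\varpi=-j-\mu\omega_2-S_1L_x\omega_2$;
- from (B.2), $\mathrm d_E\omega_2=0$ and $L_y\omega_2=-\beta$.

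The $y\wedge\Lambda^3E$ part of (B.4) then gives $\xi_2=0$.

It remains to impose $\mathrm d^2=0$. On $\beta$ it gives $L_x\omega_2=\mu m$, and on $y$ it gives $L_xm=0$. On $\varpi$ it gives $L_xL_y\varpi=-(1+\mu^2)m=0$, so $m=0$. On $x$ it gives $L_yk=0$. The even form $k$ is a combination of $\varpi$ and $\beta$, whose images under $L_y$ are independent, so $k=0$. Thus $\mathrm dx=\mathrm dy=0$, and (5.5) follows.
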